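\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{Prob}{Problem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\vntensor}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Strictly outer actions of locally compact groups:\\ a short proof of Morando's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
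\maketitle

\begin{abstract}
Morando proved that if a locally compact group $G$ acts continuously on a $\sigma$-finite factor $M$, then $M'\cap(M\rtimes G)\subset M\rtimes H$, where $H$ consists of the elements that act without spectral gap. We give a short proof, valid for every factor. We show that the relative commutant commutes with a family of continuous functions on $G$, defined as operator norms, and that these functions separate the cosets of $H$.
\end{abstract}

\section{Introduction and results}

A continuous action $\alpha:G\acts M$ of a locally compact group on a factor is called \emph{strictly outer} when $M'\cap(M\rtimes_\alpha G)=\cc$. To decide whether this holds, one would like to know which elements of $G$ can contribute to the relative commutant.

\begin{Prob}\label{prob}
Find a small closed subgroup $H<G$, defined by a property of the individual automorphisms $\alpha_g$, such that $M'\cap(M\rtimes_\alpha G)\subset M\rtimes_\alpha H$.
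\end{Prob}

For discrete $G$, Fourier coefficients show that the elements acting by inner automorphisms form such a subgroup. In general they do not, since an outer action need not be strictly outer \cite[Example 8]{MV}. Outerness does imply strict outerness under additional hypotheses, for instance:
\begin{itemize}
\item when $G$ is second countable and $M$ is a full factor with separable predual, by Marrakchi and Vaes \cite[Theorem A]{MV};
\item when $\alpha$ is a trace-preserving flow with full Connes spectrum on a semifinite factor, by recent work of Houdayer and Marrakchi \cite{HM}.
\end{itemize}

Morando's solution of Problem~\ref{prob} uses the bimodules $L^2(\alpha_g)$. One says that $g$ acts \emph{without spectral gap}, or that $\alpha_g$ is \emph{weakly inner}, if the standard bimodule $L^2(\id)$ is weakly contained in $L^2(\alpha_g)$. The following is \cite[Theorem A]{Mo}, where $M$ is assumed to be $\sigma$-finite. The purpose of this note is to give a simpler proof, which needs no such assumption.

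\begin{mainthm}\label{thm:main}
Let $\alpha:G\acts M$ be a continuous action of a locally compact group on a factor, and put $H=\{g\in G\mid L^2(\id)\prec L^2(\alpha_g)\}$. Then $H$ is a closed normal subgroup of $G$ and
\[M'\cap(M\rtimes_\alpha G)\subset M\rtimes_\alpha H.\]
\end{mainthm}

Combining this with theorems of Connes and of Connes and Takesaki, Morando answered \cite[Question 9]{MV} for $\sigma$-finite type $\mathrm{II}$ factors \cite[Corollary B]{Mo}. We do not repeat that deduction. Our argument also recovers, for arbitrary von Neumann algebras, the uniform spectral gap theorem \cite[Theorem C]{Mo}. This is the main intermediate step in \cite{Mo}, but we will not use it.

\begin{maincor}\label{cor:gap}
Let $\alpha:G\acts M$ be a continuous action of a locally compact group on a von Neumann algebra. If $L^2(\id)\nprec L^2(\alpha_g)$, then $L^2(\id)\nprec\bigoplus_{h\in\mathcal O}L^2(\alpha_h)$ for some open neighborhood $\mathcal O$ of $g$.
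\end{maincor}

To describe the proof, let $\pi_g$ be the representation of $M\odot M^{\op}$ on $L^2(\alpha_g)$, and attach to each $T\in M\odot M^{\op}$ its \emph{norm function}
\[N_T:G\to\mathbb R_+,\qquad N_T(g)=\norm{\pi_g(T)}.\]
By definition, $L^2(\alpha_g)\prec L^2(\alpha_h)$ means that $N_T(g)\le N_T(h)$ for all $T$. The function $N_T$ is continuous as soon as $T\in M_\alpha\odot M^{\op}$, where $M_\alpha$ is the algebra of those $a\in M$ for which $g\mapsto\alpha_g(a)$ is norm continuous. The key point is that these $T$ suffice.

\begin{mainthm}\label{thm:test}
Let $\alpha:G\acts M$ be a continuous action of a locally compact group on a von Neumann algebra, and let $g,h\in G$. If $N_T(g)\le N_T(h)$ for all $T\in M_\alpha\odot M^{\op}$, then $L^2(\alpha_g)\prec L^2(\alpha_h)$.
\end{mainthm}

So the continuous norm functions separate the cosets of $H$. When $M$ is a factor, their level sets are central supports, and hence they commute with the relative commutant (Lemma~\ref{lem:central}). Theorem~\ref{thm:main} then follows from the Stone--Weierstrass theorem.

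The plan of showing that $L^\infty(G/H)$ commutes with the relative commutant is taken from \cite{MV}, where $H$ is trivial, and from \cite{Mo}. The idea of smoothing along $G$ is also Morando's. He applies it to a limit of states, which he then identifies by a series of estimates and a density lemma for binormal states. He deduces Theorem~\ref{thm:main} by comparing the bimodules attached to Borel subsets of $G$, using Connes fusion, quasi-equivalence and a covering argument. We smooth a completely positive map instead, so that a multiplicative domain argument replaces the estimates and the density lemma. The norm functions replace the comparison of bimodules.

The tools themselves are known. Arveson's theorem is commonly paired with multiplicative domains in this way \cite[\S3.6]{BO}. Buss, Echterhoff and Willett \cite{BEW} use averaging over $G$ to pass from completely positive maps on the norm continuous part of an algebra to maps on the whole algebra. Lemma~\ref{lem:central} is an instance of the classical principle that open subsets of a primitive ideal space give central projections, see \cite{Ef}.

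\section{Preliminaries}

Throughout, $G$ is a locally compact group with left Haar measure $\mu$, and $\alpha:G\acts M$ is a continuous action on a von Neumann algebra. We make no separability assumption.

\paragraph*{Standard form and bimodules.}
We represent $M$ on its standard space $L^2M$, with conjugation $J$, and identify $M^{\op}$ with the commutant $JMJ$ of $M$. The action is implemented by a strongly continuous unitary representation $(U_g)_{g\in G}$ on $L^2M$ that commutes with $J$ \cite[\S3]{Ha}. The bimodule $L^2(\alpha_g)$ is $L^2M$ with the $*$-representation
\[\pi_g(a\otimes b)=\alpha_g^{-1}(a)\,b\qquad(a\in M,\ b\in M^{\op}).\]

We recall why $H$ is a normal subgroup. Write $g\preceq h$ for $L^2(\alpha_g)\prec L^2(\alpha_h)$. The identities
\[\pi_{gs}(a\otimes b)=\pi_s(\alpha_g^{-1}(a)\otimes b),\qquad U_sJ\,\pi_s(a\otimes b)\,JU_s^*=\pi_{s^{-1}}(JbJ\otimes JaJ)\]
show that the set of all norm functions is stable under left translations and under $s\mapsto s^{-1}$. The preorder $\preceq$ is therefore preserved by these maps, and so also by right translations. It is symmetric, since $g\preceq h$ gives $h=hg^{-1}g\preceq hh^{-1}g=g$. Thus $\preceq$ is a bi-invariant equivalence relation. The class $H$ of the identity is then a normal subgroup, and
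\begin{equation}\label{eq:cosets}
g\preceq h\iff gH=hH\iff N_T(g)=N_T(h)\ \text{ for all }T\in M\odot M^{\op}.
\end{equation}

\paragraph*{Completely positive maps.}
We abbreviate ``unital completely positive'' to ucp, and use three standard facts \cite[1.6.1, 1.3.7, 1.5.7]{BO}. Let $\mathcal H$ be a Hilbert space.
\begin{itemize}
\item (Arveson) A ucp map from a unital $C^*$-subalgebra of $B(\mathcal H)$ to $B(\mathcal H)$ extends to a ucp map on $B(\mathcal H)$.
\item Every net of ucp maps $B(\mathcal H)\to B(\mathcal H)$ has a ucp cluster point for pointwise weak-$*$ convergence.
\item (Multiplicative domain) If a ucp map $\Psi:B(\mathcal H)\to B(\mathcal H)$ is the identity on a $C^*$-subalgebra $A$, then $\Psi(xb)=\Psi(x)b$ for all $x\in B(\mathcal H)$ and $b\in A$.
\end{itemize}

\paragraph*{Smoothing.}
For a compact neighborhood $V$ of $1\in G$, define a ucp map on $B(L^2M)$ by the weak-$*$ integral
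\[S_V(x)=\frac1{\mu(V)}\int_V U_sxU_s^*\,d\mu(s).\]
It preserves $M$ and $M^{\op}$, and $S_V(x)\to x$ weak-$*$ as $V$ shrinks to $\{1\}$. For $a\in M$ we have
\[\norm{\alpha_g(S_V(a))-S_V(a)}\le\norm a\,\frac{\mu(gV\triangle V)}{\mu(V)},\]
so $S_V$ maps $M$ into the $\alpha$-invariant unital $C^*$-algebra $M_\alpha$.

\paragraph*{Functions on $G$.}
We view $L^\infty(G)$ as a maximal abelian subalgebra of $B(L^2G)$, and write $f$ for the operator $1\otimes f$ on $L^2M\otimes L^2G=L^2(G,L^2M)$. A bounded $*$-strongly continuous function $F:G\to B(L^2M)$ acts on this space by pointwise multiplication. For a projection $q\in L^\infty(G)$,
\begin{equation}\label{eq:support}
qF=0\iff q\,1_{\{s\,\mid\,F(s)\ne0\}}=0.
\end{equation}
Indeed, if $qF=0$, then $q$ vanishes on each open set $\{s\mid\langle F(s)\xi,\eta\rangle\ne0\}$ with $\xi,\eta\in L^2M$, and finitely many of these sets cover any compact subset of $\{s\mid F(s)\ne0\}$. The converse is clear.

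For a closed subgroup $K<G$, let $L^\infty(K\backslash G)$ be the algebra of left $K$-invariant elements of $L^\infty(G)$. We need the following form of the Stone--Weierstrass theorem.

\begin{Prop}\label{prop:SW}
A family of bounded continuous functions that separates the points of $K\backslash G$ generates $L^\infty(K\backslash G)$ as a von Neumann algebra.
\end{Prop}

\begin{proof}
Let $A$ be the unital $C^*$-algebra generated by the family, and let $f\in C_b(K\backslash G)$. For each compact $C\subset K\backslash G$, the restriction map $A\to C(C)$ is onto by Stone--Weierstrass. So there is $f_C\in A$ that agrees with $f$ on $C$ and satisfies $\norm{f_C}\le\norm f$. As $C$ increases, $f_C\to f$ strongly on $L^2G$. Finally, $C_b(K\backslash G)$ is weak-$*$ dense in $L^\infty(K\backslash G)$, as one sees by averaging right translates.
\end{proof}

\paragraph*{Crossed products.}
For $a\in M$, let $\alpha(a)\in M\vntensor L^\infty(G)$ be the function $s\mapsto\alpha_s^{-1}(a)$. The crossed product $M\rtimes_\alpha G\subset M\vntensor B(L^2G)$ is generated by $\alpha(M)$ and the left translations $1\otimes\lambda_g$. In the expression $M'\cap(M\rtimes_\alpha G)$, the algebra $M$ is identified with $\alpha(M)$. For a closed subgroup $K<G$, the subalgebra $M\rtimes_\alpha K$ is generated by $\alpha(M)$ and $1\otimes\lambda(K)$. As in \cite{Mo}, we use its classical description, valid for every action and every closed subgroup (\cite[Theorem VII.1.1]{NT}, as stated in \cite[\S2.3]{BB}):
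\begin{equation}\label{eq:NT}
M\rtimes_\alpha K=(M\rtimes_\alpha G)\cap L^\infty(K\backslash G)'.
\end{equation}

Put $\M=\alpha(M)\vee(M^{\op}\otimes1)$. It commutes with $L^\infty(G)$, and it contains the function $\pi(T):s\mapsto\pi_s(T)$ for every $T\in M\odot M^{\op}$. If $M$ is a factor, its center satisfies
\begin{equation}\label{eq:center}
\Z(\M)\subset L^\infty(G),
\end{equation}
as observed in \cite{MV}. Indeed, an element $z\in\Z(\M)$ commutes with $M^{\op}\otimes1$ and $L^\infty(G)$, so $z\in M\vntensor L^\infty(G)$. The unitary $W:s\mapsto U_s$ normalizes $M\vntensor L^\infty(G)$ and satisfies $W\alpha(a)W^*=a\otimes1$. Hence $WzW^*\in(M\otimes1)'\cap(M\vntensor L^\infty(G))=L^\infty(G)$. Since $W$ commutes with $L^\infty(G)$, we get $z\in L^\infty(G)$.

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Put $\theta=\alpha_g^{-1}\circ\alpha_h$. By hypothesis, the formula $\pi_h(T)\mapsto\pi_g(T)$, for $T\in M_\alpha\odot M^{\op}$, defines a unital $*$-homomorphism from $C^*(M_\alpha,M^{\op})$ to $B(L^2M)$. Extend it to a ucp map $\Phi$ on $B(L^2M)$ by Arveson's theorem. Then $\Phi=\theta$ on $M_\alpha$ and $\Phi=\id$ on $M^{\op}$.

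Let $a\in M$ and $b\in M^{\op}$. Since $S_V(a)\in M_\alpha$, $S_V(b)\in M^{\op}$ and $\theta$ is normal, we have the weak-$*$ limits
\[\Phi(S_V(a))=\theta(S_V(a))\longrightarrow\theta(a),\qquad \Phi(S_V(b))=S_V(b)\longrightarrow b\]
as $V$ shrinks to $\{1\}$. So a cluster point $\Psi$ of the net $(\Phi\circ S_V)_V$ is a ucp map that equals $\theta$ on all of $M$ and is the identity on $M^{\op}$. By the multiplicative domain property,
\[\Psi(\pi_h(a\otimes b))=\Psi(\alpha_h^{-1}(a))\,b=\alpha_g^{-1}(a)\,b=\pi_g(a\otimes b).\]
As $\Psi$ is contractive, $\norm{\pi_g(T)}\le\norm{\pi_h(T)}$ for all $T\in M\odot M^{\op}$.
\end{proof}

The next lemma identifies the level sets of a continuous norm function as central supports.

\begin{Lem}\label{lem:central}
If $M$ is a factor and $T\in M_\alpha\odot M^{\op}$, then $N_T\in\M$.
\end{Lem}

\begin{proof}
Fix $c\ge0$ and let $y=(|\pi(T)|-c)_+\in\M$. This is the norm continuous function $s\mapsto(|\pi_s(T)|-c)_+$, which is nonzero exactly on $\{N_T>c\}$. Let $z$ be the central support of $y$ in $\M$, that is, the projection onto the closed span of the ranges of the operators in $\M y$. Every projection $q\in L^\infty(G)$ commutes with $\M$, so by \eqref{eq:support},
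\[qz=0\iff qy=0\iff q\,1_{\{N_T>c\}}=0.\]
Since $z\in L^\infty(G)$ by \eqref{eq:center}, this forces $z=1_{\{N_T>c\}}$. Thus $\M$ contains $1_{\{N_T>c\}}$ for every $c\ge0$, and therefore it contains $N_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the bounded continuous functions $N_T$ with $T\in M_\alpha\odot M^{\op}$. By \eqref{eq:cosets} and Theorem~\ref{thm:test}, they are constant on the cosets of the normal subgroup $H$ and separate these cosets. In particular $H$ is closed, and they generate $L^\infty(H\backslash G)$ by Proposition~\ref{prop:SW}. Lemma~\ref{lem:central} now gives $L^\infty(H\backslash G)\subset\M$.

Let $x\in M'\cap(M\rtimes_\alpha G)$. It commutes with $\alpha(M)$, and it commutes with $M^{\op}\otimes1$ because it lies in $M\vntensor B(L^2G)$. So $x$ commutes with $\M$, and hence with $L^\infty(H\backslash G)$. By \eqref{eq:NT}, $x\in M\rtimes_\alpha H$.
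\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Theorem~\ref{thm:test} gives $T\in M_\alpha\odot M^{\op}$ and $c>0$ with $N_T(g)<c<N_T(1)$. The set $\mathcal O=\{N_T<c\}$ is an open neighborhood of $g$. The norm of $T$ is at most $c$ on $\bigoplus_{h\in\mathcal O}L^2(\alpha_h)$, and it is larger than $c$ on $L^2(\id)$.
\end{proof}

\end{document}
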